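\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Emin}{E_{\mathrm{min}}}
\newcommand{\EB}{E_{\mathrm{Bloch}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{\mathrm{err}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\title{Asymmetric Bloch walls are optimal to all orders\\ in thick soft ferromagnetic films}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $180^\circ$ domain walls in the two-dimensional Landau-Lifshitz model for a uniaxial film whose half-thickness $H$ is large compared to the width of a Bloch wall. Since the computations of LaBonte and Hubert, the optimal wall is expected to be the asymmetric Bloch wall, which is mirror symmetric about the midplane of the film. Our main result is that this wall attains the minimal energy among all configurations on the cross-section, up to an error smaller than every power of $1/H$. We also determine the minimal energy up to a bounded error, uniformly in the quality factor $Q\le1$. As an application, we show that in soft materials every minimizer breaks the left-right symmetry, and that N\'eel caps form at the surfaces as $Q\downarrow0$.
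\end{abstract}
\noindent{\scriptsize\textbf{Keywords:} micromagnetics, Bloch wall, N\'eel cap, symmetry of minimizers, reflection, doubling inequality.}\\
{\scriptsize\textbf{MSC:} 49S05, 35B06, 35J50, 78A30, 82D40}

\section{Introduction}

\subsection{Model}
The cross-section of the film is the strip
\[ \Omega=\R\times(-H,H),\qquad H\ge2, \]
with coordinates $(x,z)=(x_1,x_3)$. A magnetization is a map $m=(m_1,m_2,m_3)\colon\Omega\to\Sp^2$. We write $m'=(m_1,m_3)$ and identify planar vectors with vectors orthogonal to $\e_2$. The $180^\circ$ walls form the set
\[ X=\bigl\{m\in\dot H^1(\Omega,\Sp^2)\;\big|\; m\mp\e_2\in L^2(\Omega\cap\{\pm x>0\})\bigr\}. \]
Their energy consists of exchange, anisotropy and stray-field energy:
\begin{equation}\label{eq:E}
E(m)=\int_\Omega|\nabla m|^2+|m'|^2+\kappa\int_{\R^2}|h|^2 .
\end{equation}
Here $h\in L^2(\R^2,\R^2)$ is the curl-free solution of
\begin{equation}\label{eq:maxwell}
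\nabla\cdot(h+m'\mathbf 1_\Omega)=0\quad\text{in }\mathcal D'(\R^2).
\end{equation}
For a film of thickness $2t$, exchange length $d$ and quality factor $Q$, the parameters are
\[ \kappa=1/Q,\qquad H=t\sqrt Q/d. \]
Thus the unit of length is the Bloch wall width $d/\sqrt Q$. We assume $\kappa\ge1$ throughout. Soft materials correspond to $\kappa\gg1$. Up to a change of the unit of length, \eqref{eq:E} is the model of \cite{O,DIO,DI} without applied field.

Three reflections leave $X$ and $E$ invariant:
\[ (\cR m)(x,z)=(-m_1,m_2,m_3)(x,-z),\qquad (\cS_\pm m)(x,z)=(\mp m_1,-m_2,\pm m_3)(-x,z). \]
Symmetric Bloch walls are invariant under $\cS_+$, and symmetric N\'eel walls under $\cS_-$. We call $m$ \emph{mirror symmetric} if $\cR m=m$. Our aim is to compare
\[ \Emin=\min_{m\in X}E(m)\qquad\text{and}\qquad \EB=\min_{m\in X,\ \cR m=m}E(m). \]
Both minima are attained, see Appendix~\ref{app:A}.

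\subsection{Asymmetric domain walls and N\'eel caps}
Put $T=\tanh x$ and $S=\sech x$. In an infinite medium the optimal transition is the one-dimensional Bloch wall
\[ \mu^\sigma=(0,T,\sigma S),\qquad\sigma\in\{\pm1\}. \]
It has energy $4$ per unit height and carries a vertical flux $\pm\pi$. In a film this flux produces surface charges. A soft film avoids them by turning the magnetization into the film plane near each surface. The resulting structure is called a \emph{N\'eel cap} \cite{HS,SUCP,C}. Within a cap the magnetization passes through either $\e_1$ or $-\e_1$, which leaves two candidates for the optimal wall:
\begin{itemize}
\item The \emph{asymmetric Bloch wall}, or C-shaped wall, passes through opposite directions on the two surfaces. It is mirror symmetric, and $(m_1,m_2)$ has a non-zero winding number along $\partial\Omega$.
\item The S-shaped wall passes through the same direction on both surfaces. It has the point symmetry and the trivial winding number of the \emph{asymmetric N\'eel wall}.
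\end{itemize}
The asymmetric Bloch wall was found by LaBonte \cite{L} and Hubert \cite{Hu}. On the basis of models and numerical minimization it is believed to be the optimal $180^\circ$ wall of this model, unless the film is very thin. See \cite{HS}, and \cite{KFKC} for computations in thick uniaxial films.

The rigorous results known to us concern $H\ll1$. Otto \cite{O} identified the scaling of the minimal energy and the thickness at which symmetric N\'eel walls cease to be optimal. D\"oring, Ignat and Otto \cite{DIO} derived a reduced model at this cross-over, in which the wall core is stray-field free. D\"oring and Ignat \cite{DI} analyzed this core for small wall angles and found that it is of N\'eel type. These works do not decide between the two asymmetric types at large angles. We address this question for $H\gg1$.

\subsection{Main results}

\subsubsection*{The energy up to a bounded error}
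The flux of the Bloch wall has to return through the adjacent domains and through the exterior of the film. This causes a logarithmic correction to the bulk energy $8H$. Let
\[ c_\kappa=\frac{\pi\kappa}{\kappa+2}=\frac{\pi}{1+2Q}. \]

\begin{thm}\label{thm:energy}
There is a universal constant $C$ such that for all $\kappa\ge1$ and $H\ge2$,
\[ 8H+2c_\kappa\ln H-C\le\Emin\le\EB\le8H+2c_\kappa\ln H+C. \]
\end{thm}

Because the error does not depend on $\kappa$, the proof also excludes both symmetric wall types.

\begin{thm}\label{thm:asym}
There are universal constants $c,C>0$ such that for all $\kappa\ge1$, $H\ge2$ and $m\in X$,
\begin{align*}
\cS_+m=m&\quad\Longrightarrow\quad E(m)\ge\EB+c\ln\kappa-C,\\
\cS_-m=m&\quad\Longrightarrow\quad E(m)\ge\EB+cH-C.
\end{align*}
\end{thm}

Hence, if $\kappa$ and $H$ exceed a universal constant, no minimizer for $\Emin$ or $\EB$ is symmetric about a vertical line. In this range, $\EB$ is the energy of the optimal asymmetric Bloch wall.

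\subsubsection*{Optimality of the asymmetric Bloch wall}
Our main result is the following.

\begin{thm}\label{thm:main}
For every $\kappa\ge1$ and $N\ge1$ there is a constant $C=C(\kappa,N)$ such that for all $H\ge C$,
\[ 0\le\EB-\Emin\le CH^{-N}. \]
Moreover, every minimizer $m$ of $E$ in $X$ satisfies $\|m-\cR m\|_{H^1(\R\times(-1,1))}\le CH^{-N}$.
\end{thm}

Heuristically, the two caps interact through their multipole moments, and the energies of the C-shaped and the S-shaped wall should differ at order $H^{-2}$. The moments are determined by a nonlinear problem without small parameter and are not known. Theorem~\ref{thm:main} does not require them. It shows that neither the S-shaped wall nor any other configuration can beat the asymmetric Bloch wall at any finite order in $1/H$.

The theorem falls short of the exact identity $\EB=\Emin$, which we expect but do not prove. The competition between the two wall types for $H\lesssim1$ also remains open. As in \cite{O,DIO,DI}, the magnetization does not depend on the variable along the wall.

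\subsection{Topological properties of the walls}
For finite $\kappa$ the trace of $(m_1,m_2)$ on $\partial\Omega$ need not take values in $\Sp^1$. It does so in the limit $\kappa\uparrow\infty$, where the N\'eel caps and the winding number appear.

\begin{prop}\label{prop:top}
Let $\kappa_n\to\infty$ and $H_n\ge2$, and let $m_n$ be walls for these parameters such that $E(m_n)-\Emin$ is bounded. Up to translations and a subsequence, the restrictions of $m_n$ to the top layer $\R\times(H_n-1,H_n)$ converge weakly in $\dot H^1$ to a map $m$ that connects $-\e_2$ to $\e_2$ and satisfies
\[ \nabla\cdot m'=0\ \text{ in the layer},\qquad m_3=0\ \text{ on the top surface}. \]
If all $m_n$ are mirror symmetric, the limiting traces of $(m_1,m_2)$ on the top and bottom surfaces form a loop in $\Sp^1$ of odd winding number.
\end{prop}

The winding number is understood in the sense of \cite{BN}, as in \cite{DIO,DI}. By contrast, small-angle minimizers of the stray-field free problem have winding number zero \cite[Proposition~1]{DI}.

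\subsection{Discussion on methods}
A classical way to prove symmetry is to reflect one half of a minimizer, as in Lopes' method \cite{Lo} and in reflection positivity \cite{FILS}. Here this fails, because $\cR$ changes the sign of $m_1$ and the reflected map jumps across the midplane. The failure is genuine: in thin films the optimal wall is a N\'eel wall.

In a thick film, the reflected configuration can still be used. Let $u$ be a minimizer and $w=u-\cR u$. Removing the jump costs as much as the energy of $w$ in a layer of unit width. On the other hand, the reflected configuration has a kink in its stray field. If $w$ varies on a scale $R\gg1$, relaxing this kink gains about $R$ times that cost. Minimality therefore forces $w$ to grow away from the midplane faster than any power. Section~\ref{sec:mirror} turns this into a doubling inequality. It uses no information on the caps beyond the upper bound in Theorem~\ref{thm:energy}.

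The lower bound in Theorem~\ref{thm:energy} combines the Modica-Mortola trick with the usual dual estimate of the stray field by a logarithmic potential. The potential has to follow the unknown sign of the flux in the wall. The upper bound relies on a stream function, a device that goes back to Hubert \cite{Hu}. Stray-field free Bloch walls were constructed in \cite{O,DIO}, and Appendix~\ref{app:B} gives an explicit variant with the properties we need.

We write $A\lesssim B$ for $A\le CB$. In Sections~\ref{sec:bloch}--\ref{sec:upper} all constants are universal. In Section~\ref{sec:mirror} they may depend on $\kappa$.

\section{Properties of the one-dimensional Bloch wall}\label{sec:bloch}

\subsection{The excess energy}
Let $\nabla^\perp=(-\partial_z,\partial_x)$. We call $u=(m,\psi)$ \emph{admissible} if $m\in X$ and $\psi\in\dot H^1(\R^2)$, and we define $E(u)$ by \eqref{eq:E} with
\[ h=\nabla^\perp\psi-m'\mathbf 1_\Omega . \]
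This field always satisfies \eqref{eq:maxwell}. It is curl free precisely when $\psi$ minimizes $E(m,\cdot)$, so that $E(m)=\min_\psi E(m,\psi)$. We extend $\cR$ to pairs by $(\cR\psi)(x,z)=\psi(x,-z)$, which preserves the energy.

The walls $\mu^\sigma$ solve $f=0$, where
\[ f=\partial_xm-\e_2+m_2m . \]
Since $|f|^2=|\partial_xm|^2+|m'|^2-2\partial_xm_2$, almost every horizontal line satisfies
\begin{equation}\label{eq:MM}
\int_\R|\partial_xm|^2+|m'|^2\,dx=4+\int_\R|f|^2\,dx .
\end{equation}
Hence $E(u)=8H+\Xi(\R)$, where the \emph{excess} on a set $I$ of heights is
\[ \Xi(I)=\int_{\R\times I}\mathbf 1_\Omega\bigl(|f|^2+|\partial_zm|^2\bigr)+\kappa|h|^2 . \]
Computing $\partial_x(m_2m')$ from the definition of $f$, we also obtain
\begin{equation}\label{eq:flux}
m'=2|m'|^2m'-\partial_x(m_2m')+\tilde f,\qquad\tilde f=m_2f'+f_2m',\qquad|\tilde f|\le|f| .
\end{equation}

\subsection{Rigidity}

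\begin{lem}\label{lem:rigid}
There is a universal $\eps_0>0$ with the following property. If $u$ is admissible and $I\subset(-H,H)$ is an interval of length one with $\Xi(I)\le\eps_0$, then there are $\zeta\in\R$ and $\sigma\in\{\pm1\}$ such that
\[ \|m-\mu^\sigma(\cdot-\zeta)\|^2_{H^1(\R\times I)}\lesssim\Xi(I). \]
If $I$ and $\tilde I$ are adjacent intervals of this kind, then $\sigma=\tilde\sigma$ and $|\zeta-\tilde\zeta|^2\lesssim\Xi(I\cup\tilde I)$.
\end{lem}

\begin{proof}
Put $\xi=\Xi(I)$ and choose $z_0\in I$ with $\int|f(\cdot,z_0)|^2\le\xi$. After a translation, $m(0,z_0)=(n_1,0,n_3)$. The map $m^*=(n_1S,T,n_3S)$ solves $f=0$.

\textbf{Step 1:} \textit{We have $\|m-m^*\|^2_{L^2(\R\times I)}\lesssim\xi$.}

Indeed, $v=m(\cdot,z_0)-m^*$ vanishes at $x=0$. Since $m\cdot v=-m^*\cdot v=|v|^2/2$, it satisfies
\[ \tfrac12\partial_x|v|^2=-\tfrac12(m_2+T)|v|^2+f\cdot v . \]
As long as $|v|\le1$, this gives $\partial_x|v|\le-(T-\frac12)|v|+|f|$ for $x>0$, and thus
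\[ |v(x)|\le2\int_0^xe^{-(x-x')/2}|f(x',z_0)|\,dx' . \]
For small $\xi$ the bound $|v|\le1$ therefore persists for all $x>0$. The same holds for $x<0$, and $\|v\|_{L^2}^2\lesssim\xi$. The bound on $\partial_zm$ extends this estimate to $\R\times I$.

\textbf{Step 2:} \textit{Conclusion.}

Test \eqref{eq:maxwell} with a fixed product $\eta_1(x)\eta_2(z)\in C_c^\infty(\R\times I)$ such that $\int S\eta_1'\int\eta_2=1$. The contribution of $m^*$ equals $n_1$. By Step~1 and $\kappa\ge1$, we get $n_1^2\lesssim\xi$. So we may replace $m^*$ by $\mu^\sigma$ with $\sigma=\sgn n_3$. The estimate for the gradient follows from $|\partial_x(m-\mu^\sigma)|\le|f|+2|m-\mu^\sigma|$.

For adjacent intervals, decrease $\eps_0$ and apply the estimate also to the unit interval centered at their common endpoint. On the overlaps we use
\[ \|\mu^\sigma(\cdot-\zeta)-\mu^{\tilde\sigma}(\cdot-\tilde\zeta)\|_{L^2(\R)}\gtrsim\min\{1,|\zeta-\tilde\zeta|+|\sigma-\tilde\sigma|\}.\qedhere \]
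\end{proof}

\subsection{The Hessian and its spectral gap}
The second variation of \eqref{eq:MM} at $\mu:=\mu^+$ is governed by the P\"oschl-Teller operator
\[ D^*D=-\partial_x^2+1-2S^2,\qquad D=\partial_x+T . \]
Its spectrum is $\{0\}\cup[1,\infty)$, and its kernel is spanned by $S$. Denoting by $a^\perp$ the $L^2(\R)$-projection of $a$ onto the orthogonal complement of $S$, we thus have
\begin{equation}\label{eq:gap}
\|a^\perp\|_{H^1(\R)}\lesssim\|Da\|_{L^2(\R)} .
\end{equation}

\section{Lower bound and compactness}\label{sec:lower}

We estimate the excess in the upper half-plane and keep control of the layer around the top surface.

\begin{prop}\label{prop:lower}
Every admissible pair satisfies
\[ \Xi\bigl((0,\infty)\bigr)\ge c_\kappa\ln H+\tfrac12\,\Xi\bigl((H-1,H+1)\bigr)-C . \]
\end{prop}

\subsection{Outline of the proof}
We first find a depth $Y$ below which the excess grows slowly. Below this depth, most layers contain an almost vertical Bloch wall, whose sign $\sigma$ changes rarely. We then test \eqref{eq:maxwell} with a radial potential of slope $\pm1/r$, where the sign at radius $r$ is that of the wall at depth $r$. By \eqref{eq:flux}, the flux of the wall has to be balanced by $f$ and $h$.

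\subsection{Proof of Proposition~\ref{prop:lower}}
Let $y=H-z$ be the depth and $J(y)=\Xi((H-y,H+y))$. Fix a large universal integer $Y_0$. We may assume $H>8Y_0$.

\textbf{Step 1:} \textit{Choice of the depth $Y$.}

Let $Y$ be the largest integer in $[Y_0,H]$ with $J(Y)\ge Y^{1/4}$, and let $Y=Y_0$ if there is none. If $Y\ge H/8$, the proposition follows from $\Xi((0,\infty))\ge J(Y)\ge\frac12J(1)+\frac12(H/8)^{1/4}$. We may therefore assume $Y<H/8$. By the choice of $Y$,
\begin{equation}\label{eq:slow}
J(y)\le2y^{1/4}\qquad\text{for }Y\le y\le H-1 .
\end{equation}
Let $\xi_j$ be the excess in the layer $L_j=\{j<y<j+1\}$. Call $j$ \emph{good} if $\xi_j\le\eps_0$, and \emph{bad} otherwise. For good $j$, let $\zeta_j,\sigma_j$ be given by Lemma~\ref{lem:rigid}. Summing \eqref{eq:slow} over dyadic ranges, we find
\begin{equation}\label{eq:sums}
\sum_{Y\le j\le H/2}\Bigl(\frac{\xi_j^{1/2}}{j}+\frac{\xi_j}{j^{1/2}}\Bigr)\lesssim1 .
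\end{equation}

\textbf{Step 2:} \textit{After a translation, $|\zeta_j|\lesssim j^{5/8}$ for all good $j\in[Y,H/2]$.}

Indeed, by \eqref{eq:slow} there is a good $j_0\in[Y,2Y]$ if $Y_0$ is large. We arrange $\zeta_{j_0}=0$. By Lemma~\ref{lem:rigid}, the restrictions of $m_2$ to $L_j$ and $L_{j_0}$ differ by at least $|\zeta_j|-C$ in $L^1$. On the other hand, $|\partial_zm_2|\le|m'||\partial_zm|$. By \eqref{eq:MM}, \eqref{eq:slow} and the Cauchy-Schwarz inequality, this difference is at most $Cj^{1/2}j^{1/8}$.

\textbf{Step 3:} \textit{The test potential.}

Let $\mathcal B$ be the union of $[0,2Y]$, $[H/2,\infty)$ and all intervals $[j,j+1]$ with $j$ bad. Put $s=0$ on $\mathcal B$ and
\[ s(r)=\sigma_j\min\{1,\,r^{-1/2}\dist(r,\mathcal B)\}\qquad\text{for }r\in[j,j+1],\ j\text{ good}. \]
Adjacent good layers have the same sign, so $s$ is Lipschitz with $|s'|\lesssim r^{-1/2}$. By \eqref{eq:sums}, the sum of $j^{-1/2}$ over the bad $j\in[Y,H/2]$ is bounded. With $\Lambda=\ln(H/Y)$, this yields
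\begin{equation}\label{eq:s}
\sum_{j\ge Y}\frac{|s(j)|}{j}\ge\Lambda-C .
\end{equation}
Let $r$ denote the distance to the point $(x,z)=(0,H)$, and define a radial function $p$ on $\R^2$ by $p'(r)=s(r)/r$. Its gradient is supported in $\{2Y\le r\le H/2\}$, and
\[ |\nabla p|\le\frac1r,\qquad|\nabla^2p|\lesssim r^{-3/2},\qquad\int_{\R^2}|\nabla p|^2=2\int_\Omega|\nabla p|^2\le2\pi\Lambda . \]

\textbf{Step 4:} \textit{We have}
\begin{equation}\label{eq:tested}
-\int_\Omega m'\cdot\nabla p\ge\pi\Lambda-\int_{\{y>Y\}\cap\Omega}|f||\nabla p|-C\bigl(1+J(Y)^{1/2}\bigr).
\end{equation}

Indeed, let first $j\in[Y,H/2]$ be good, and let $v=m-\mu^{\sigma_j}(\cdot-\zeta_j)$. By \eqref{eq:flux},
\[ \int_{L_j}m'\cdot\nabla p=\int_{L_j}2|m'|^2m'\cdot\nabla p+\int_{L_j}m_2m'\cdot\partial_x\nabla p+\int_{L_j}\tilde f\cdot\nabla p . \]
Since $|m'|\le S(\cdot-\zeta_j)+|v|$ and $\|v\|_{L^2(L_j)}^2\lesssim\xi_j$, the second integral is $O(j^{-3/2}+\xi_j^{1/2}/j)$. With an error of the same size, we may replace $m$ in the first integral by the Bloch wall, and $\nabla p$ by its value at $x=\zeta_j$, $y=j$. At this point $r=j+O(j^{1/4})$ by Step~2. As $\int2S^3\,dx=\pi$, the resulting term is
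\[ \pi\sigma_j\,\partial_zp=-\pi\sigma_j\,s(r)\frac{j}{r^2}=-\pi\frac{|s(j)|}{j}+O(j^{-5/4}). \]
If $j\in[Y,H/2]$ is bad, then $s(j)=0$, and \eqref{eq:MM} gives
\[ \int_{L_j}|m'||\nabla p|\lesssim(4+\xi_j)^{1/2}j^{-1/2}\lesssim\xi_j\,j^{-1/2}. \]
Finally, for $j<Y$ we have $|\nabla p|\le1/Y$ and $\|\nabla p\|_{L^2(L_j)}^2\lesssim1/Y$. Using Lemma~\ref{lem:rigid} for good and \eqref{eq:MM} for bad layers, we get $\int_{L_j}|m'||\nabla p|\lesssim Y^{-1}+(\xi_j/Y)^{1/2}$. Summing over $j$ with the help of \eqref{eq:sums} and \eqref{eq:s} proves \eqref{eq:tested}.

\textbf{Step 5:} \textit{Conclusion.}

By \eqref{eq:maxwell}, the left hand side of \eqref{eq:tested} equals $\int h\cdot\nabla p$. The region $\{|y|<Y\}$ contributes at most $CJ(Y)^{1/2}$ to this integral. With $\Xi'=\Xi((0,\infty))-J(Y)$, the Cauchy-Schwarz inequality gives
\[ \pi\Lambda-C\bigl(1+J(Y)^{1/2}\bigr)\le\Bigl(\Xi'\,\pi\Lambda\bigl(1+\tfrac2\kappa\bigr)\Bigr)^{1/2}=\pi\Bigl(\frac{\Xi'\Lambda}{c_\kappa}\Bigr)^{1/2}\le\frac\pi2\Bigl(\frac{\Xi'}{c_\kappa}+\Lambda\Bigr). \]
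Therefore
\[ \Xi\bigl((0,\infty)\bigr)\ge c_\kappa\ln H+J(Y)-\pi\ln Y-C\bigl(1+J(Y)^{1/2}\bigr). \]
Since either $J(Y)\ge Y^{1/4}$ or $Y=Y_0$, the right hand side is at least $c_\kappa\ln H+\frac12J(Y)-C$.\qed

\subsection{Proofs of Theorems~\ref{thm:energy} and~\ref{thm:asym} and of Proposition~\ref{prop:top}}
Apply Proposition~\ref{prop:lower} to $u$ and to $\cR u$. Together with the upper bound of Proposition~\ref{prop:upper} below, this proves Theorem~\ref{thm:energy}. It also shows that every $m\in X$, with its stray field, satisfies
\begin{equation}\label{eq:cap}
\Xi\bigl((H-1,H+1)\bigr)\le2\bigl(E(m)-\EB\bigr)+C .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
If $\cS_+m=m$, the trace of $m$ on $\{x=0\}$ takes values in $\{\pm\e_3\}$. For $\kappa^{-1/2}\le r\le\frac12$, let $A_r$ be the annulus with radii $r$ and $2r$ around $(0,H)$, and put $\delta^2=\int_{A_r\cap\Omega}|\nabla m|^2$. By the Poincar\'e and trace inequalities, $\|m-\sigma\e_3\|_{L^2(A_r\cap\Omega)}\lesssim r\delta$ for one of the signs $\sigma$. Choose $\eta\in C_c^\infty(A_r)$ with $|\nabla\eta|\lesssim1/r$ and $\int\eta(x,H)\,dx=r$. Then \eqref{eq:maxwell} yields
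\[ r-Cr\delta\le\Bigl|\int_\Omega m'\cdot\nabla\eta\Bigr|=\Bigl|\int h\cdot\nabla\eta\Bigr|\lesssim\|h\|_{L^2(A_r)} . \]
Since $\kappa r^2\ge1$, we obtain $\delta^2+\kappa\int_{A_r}|h|^2\gtrsim1$. Summing over dyadic $r$ and using \eqref{eq:MM}, we find $\Xi((H-1,H+1))\ge c\ln\kappa-C$. Now \eqref{eq:cap} gives the first claim.

If $\cS_-m=m$, the trace of $m$ on $\{x=0\}$ takes values in $\{\pm\e_1\}$. By Lemma~\ref{lem:rigid} and the trace inequality, the excess of every unit layer is bounded below. Hence $E(m)\ge8H+cH$, and the second claim follows from Theorem~\ref{thm:energy}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:top}]
By \eqref{eq:cap} and \eqref{eq:MM}, the exchange and anisotropy energies in the top layer are bounded. Moreover, $h_n\to0$ in $L^2$ on the strip $\{|z-H_n|<1\}$. Lemma~\ref{lem:comp} provides the limit $m$. Passing to the limit in \eqref{eq:maxwell} on this strip gives $\nabla\cdot m'=0$ in the layer and $m_3=0$ on the surface.

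The top trace $m_1+im_2$ is thus an $\Sp^1$-valued $H^{1/2}_{\mathrm{loc}}$ map connecting $-i$ to $i$. Its phase changes by $(2k+1)\pi$ for some integer $k$. In the mirror symmetric case the bottom trace is $-m_1+im_2$, whose phase changes by $-(2k+1)\pi$. The two surfaces are traversed in opposite directions, so the winding number is $\pm(2k+1)$.
\end{proof}

\section{Upper bound}\label{sec:upper}

\begin{prop}\label{prop:upper}
For all $\kappa\ge1$ and $H\ge2$ there is an admissible pair $u=\cR u$ with $\Xi(\R)\le2c_\kappa\ln H+C$.
\end{prop}

\subsection{Strategy of the proof}
We construct $m'$ on the upper half of the film from a stream function whose gradient has length at most one. The component $m_2=\pm\sqrt{1-|m'|^2}$ changes sign along the curve on which this length equals one. Near the surface we use one half of the wall from Appendix~\ref{app:B}. It is stray-field free, so its cost does not depend on $\kappa$. At large depth we use the wall $\mu$ together with a radial return flow. Finally, we let the optimal fraction $1/(\kappa+2)$ of the flux pass through the exterior.

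\subsection{Proof of Proposition~\ref{prop:upper}}
Let $Y$ be a large universal constant. If $H\le64Y$, we dilate the wall of Lemma~\ref{lem:model} by the factor $H$. Let therefore $H>64Y$. We use the depth $y=H-z$ and $r=\sqrt{x^2+y^2}$.

\textbf{Step 1:} \textit{A stray-field free wall.}

Let $\omega(x)$ be a smooth cutoff that vanishes for $|x|\le1$ and equals one for $|x|\ge2$. Let $\hat y(y)$ be smooth, equal to $y$ for $y\le H/2$ and constant near $y=H$, with $0\le\hat y'\le1$ and $|\hat y''|\lesssim1/H$. Put
\[ \Theta(x,y)=\omega(x)\arctan\frac{x}{\hat y(y)},\qquad B(x,y)=\int_0^xS\,dx'-\Theta(x,y). \]
Let $\vartheta(y)$ increase smoothly from $0$ for $y\le Y$ to $1$ for $y\ge2Y$, with $\vartheta'\lesssim1/Y$, and let $\tilde x=x-\frac12(1-\vartheta)$. With $\Phi$ and $A$ from Lemma~\ref{lem:model}, define
\[ \psi_0=\begin{cases}\Phi(x-1,1-y),&0\le y\le1,\\ (1-\vartheta)A(\tilde x)+\vartheta B(\tilde x,y),&1\le y\le H.\end{cases} \]
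This function is of class $C^{1,1}$ and vanishes on $\{y=0\}$.

For $y\ge1$ and small $|\tilde x|$, Lemma~\ref{lem:model} shows that $1-\partial_x\psi_0$ is $\tilde x^2$ times a positive function that is smooth on either side of $\tilde x=0$. Since $A(0)=\frac12$, we also have there
\[ \partial_y\psi_0=\vartheta'\bigl(B-A+\tfrac12\partial_x\psi_0\bigr)=O(\tilde x^2/Y). \]
Away from $\tilde x=0$ we have $|\partial_x\psi_0|\le1-c$ and $|\partial_y\psi_0|\lesssim1/Y$. For large $Y$, it follows that $|\nabla\psi_0|\le1$ and that $\sgn(\tilde x)\sqrt{1-|\nabla\psi_0|^2}$ is Lipschitz. On $\{y=1\}$ this function matches the second component of the wall from Lemma~\ref{lem:model}.

\textbf{Step 2:} \textit{Definition of $u$.}

Let $\varpi(r)$ be a cutoff that equals one on $[8Y,H/4]$ and is supported in $[4Y,H/2]$, with $|\varpi^{(j)}|\lesssim r^{-j}$ for $j=1,2$. Put $\hat\Theta=\varpi(r)\,\omega(x)\arctan(x/|y|)$ and
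\[ m'=\nabla^\perp\Bigl(\psi_0+\frac{2\hat\Theta}{\kappa+2}\Bigr)\quad\text{for }y>0,\qquad\psi=\psi_0\mathbf 1_{\{y>0\}}+\frac{\hat\Theta}{\kappa+2}. \]
On the support of $\hat\Theta$ we have $|\nabla\psi_0|\le1-c$ and $|\nabla\hat\Theta|\lesssim1/Y$. So we can define $m_2=\pm\sqrt{1-|m'|^2}$ with the signs of Step~1. Since $m_1=0$ near the midplane, reflection by $\cR$ gives an admissible pair.

\textbf{Step 3:} \textit{The excess in the upper half-plane is at most $c_\kappa\ln H+C$.}

Indeed, $|h|=|\nabla\hat\Theta|/(\kappa+2)$ on both sides of the surface, so that
\[ \kappa\int_{\{z>0\}}|h|^2\le\frac{2\pi\kappa}{(\kappa+2)^2}\ln H+C . \]
On $\{0<y<2Y\}$ we have $|m'|+|\nabla m|\lesssim(1+|x|)^{-1}$, so this layer contributes $O(1)$.

For $y\ge2Y$, let $v=m-\mu$ and $\delta=(e^{-|x|}+r^{-1})/y$. Then $v=0$ for $|x|\le1$, and $v'=-\nabla^\perp(\Theta-2\hat\Theta/(\kappa+2))$ satisfies $|v'|\lesssim1/r$ and $|\nabla v'|\lesssim\delta$. From $m_2^2=T^2-2Sv_3-|v'|^2$ we get $|v_2|+|\nabla v_2|\lesssim\delta$. As $f=\partial_xv+m_2v+v_2\mu$, this implies $|f|\le|v'|+C\delta$ and $|\partial_zm|\lesssim\delta$. Hence
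\[ \int_\R|f|^2+|\partial_zm|^2\,dx\le\int_\R|v'|^2\,dx+\frac{C}{y^2}. \]
On $\{8Y\le r\le H/4,\ |x|\ge2\}$ we have $|v'|=\frac{\kappa}{\kappa+2}\,\frac1r$. The rest of $\{2Y<y<H\}$ contributes $O(1)$ to $\int|v'|^2$. The total coefficient of $\ln H$ is thus
\[ \frac{\pi\kappa^2+2\pi\kappa}{(\kappa+2)^2}=c_\kappa . \]
This proves Proposition~\ref{prop:upper}.\qed

\section{Mirror symmetry to all orders}\label{sec:mirror}

In this section $\kappa\ge1$ is fixed, $H$ is large depending on $\kappa$, and $u=(m,\psi)$ is a minimizer of $E$. We write $\Sigma_R=\R\times(-R,R)$ and $\|\cdot\|_R=\|\cdot\|_{L^2(\Sigma_R)}$. The field $h$ is curl free, and in $\Omega$
\begin{equation}\label{eq:EL}
-\Delta m+m'-\kappa h=\lambda m,\qquad\lambda=|\nabla m|^2+|m'|^2-\kappa\,h\cdot m' .
\end{equation}
Consider the variations $u(x+t\eta(z),z)$ with $\eta'\in C_c^\infty((-H,H))$. Differentiating their energy at $t=0$, we obtain the balance of horizontal forces:
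\begin{equation}\label{eq:force}
\int_\R\partial_xm\cdot\partial_zm-\kappa\,h_1\partial_x\psi\,dx=0\qquad\text{for a.e. }z\in(-H,H).
\end{equation}

\subsection{Outline of the proof}
Lemma~\ref{lem:center} shows that $u$ is close to $\mu$ in a wide strip around the midplane. There, $u-\cR u$ almost solves the equations linearized at $\mu$. Lemma~\ref{lem:glue} bounds $\EB-\Emin$ by the size of $u-\cR u$ near the midplane. It also shows that the low horizontal frequencies of $h_1$ near the midplane are small. In Lemma~\ref{lem:double} we deduce that $u-\cR u$ is much smaller on $\Sigma_R$ than on $\Sigma_{4R}$. Iterating this gives Theorem~\ref{thm:main}.

\subsection{The minimizer near the midplane}

\begin{lem}\label{lem:center}
There is $\nu=\nu(\kappa)>0$ such that the following holds with $\eps=H^{-\nu}$. After a translation in $x$, and possibly a change of sign of $(m',\psi)$,
\[ \|m-\mu\|_{H^k(\Sigma_{1/\eps})}+\|h\|_{H^k(\Sigma_{1/\eps})}\le C_k\,\eps\qquad\text{for every }k . \]
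\end{lem}

Both normalizations preserve the energy and commute with $\cR$.

\begin{proof}
Let $G(L)=\Xi((-L,L))$. By Proposition~\ref{prop:upper}, $G\lesssim\ln H$.

\textbf{Step 1:} \textit{For integers $L\in[\ln H,H-1]$ we have $G(L)\lesssim L\,\bigl(G(L+1)-G(L)\bigr)$.}

Indeed, let $\xi=G(L+1)-G(L)$. The claim is clear if $\xi$ is bounded below, so we may assume that $\xi$ is small. By Lemma~\ref{lem:rigid} there are a height $z_*\in(L,L+1)$ and a Bloch wall $\mu_*=\mu^\sigma(\cdot-\zeta)$ such that $v_*=m(\cdot,z_*)-\mu_*$ satisfies
\[ \|v_*\|_{H^1(\R)}^2+\|h(\cdot,z_*)\|_{L^2(\R)}^2\lesssim\xi . \]
We keep $u$ for $z\ge z_*$. For $0\le z\le z_*$ we replace it by the pair
\[ \Bigl(\frac{\mu_*+(z-z_*+1)_+v_*}{|\mu_*+(z-z_*+1)_+v_*|},\ \psi(x,z_*)\Bigr), \]
whose excess on $(0,z_*)$ is at most $CL\xi$. The first component of the new magnetization vanishes on $\{z=0\}$. Reflection by $\cR$ therefore gives an admissible pair, and minimality yields
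\[ \Xi(\R)\le2\,\Xi\bigl((L,\infty)\bigr)+CL\xi . \]
The same holds with $(-\infty,-L)$ in place of $(L,\infty)$. The average of the two inequalities is the claim.

\textbf{Step 2:} \textit{Conclusion.}

By Step~1, $G(L+1)\ge(1+c/L)G(L)$. Iterating from $\sqrt H$ to $H$, we obtain $G(\sqrt H)\le\eps^4$ for some $\nu\in(0,\frac14)$ and all large $H$. Thus Lemma~\ref{lem:rigid} applies to all unit layers in $\Sigma_{1/\eps+3}$. Their signs agree. By the Cauchy-Schwarz inequality, their centers differ by at most $C\eps^{-1/2}\eps^2$. After the normalization, $\|m-\mu\|_{H^1}+\|h\|_{L^2}\lesssim\eps$ on $\Sigma_{1/\eps+2}$. Lemma~\ref{lem:reg}, applied to $(m,h)$ and $(\mu,0)$, gives the higher derivatives.
\end{proof}

From now on, let $\tilde u=(\tilde m,\tilde\psi)=\cR u$, with field $\tilde h$. This is another minimizer, and it satisfies the same estimates. We put
\[ v=m-\tilde m,\qquad\varphi=\psi-\tilde\psi,\qquad g=h-\tilde h=\nabla^\perp\varphi-v' . \]
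The vectors $n=(0,S,-T)$ and $\e_1$ span the tangent plane of $\Sp^2$ at $\mu$. Let $a=v\cdot n$ and $b=v_1$. Since $v\cdot(m+\tilde m)=0$, the normal component $v\cdot\mu=v\cdot(\mu-\frac12(m+\tilde m))$ is $O(\eps|v|)$. The functions $a$ and $\varphi$ are odd in $z$. We measure the lack of symmetry by
\[ M(R)=\int_{\Sigma_R}a_z^2+b^2+b_z^2+|g|^2 , \]
where the subscripts $x,z$ denote derivatives. Oddness gives $\|a\|_R\le R\|a_z\|_R$. Together with Lemma~\ref{lem:reg}, this shows
\begin{equation}\label{eq:vg}
\|(v,g)\|_{H^k(\Sigma_{R-1})}\le C_k\,R\,M(R)^{1/2}\qquad\text{for }2\le R\le\tfrac1{2\eps}.
\end{equation}

\subsection{Gluing the minimizer to its mirror image}
Fix a smooth non-decreasing function $\chi(z)$ with $\chi=1$ for $z\ge1$ and $\chi(-z)=1-\chi(z)$.

\begin{lem}\label{lem:glue}
We have $\EB-\Emin\lesssim M(2)$. Moreover, for every $\eta\in H^1(\R^2)$,
\begin{equation}\label{eq:kink}
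\Bigl|\int_{\R^2}\chi'\,g_1\,\eta\Bigr|\lesssim M(2)^{1/2}\,\|\nabla\eta\|_{L^2(\R^2)} .
\end{equation}
\end{lem}

\begin{proof}
Define the admissible pairs
\[ u^+=\Bigl(\frac{\tilde m+\chi v}{|\tilde m+\chi v|},\ \tilde\psi+\chi\varphi\Bigr),\qquad u^-=\Bigl(\frac{m-\chi v}{|m-\chi v|},\ \psi-\chi\varphi\Bigr). \]
Both are mirror symmetric. On each component of $\R^2\setminus\Sigma_1$, one of them equals $u$ and the other equals $\tilde u$. Both denominators equal $(1-\chi(1-\chi)|v|^2)^{1/2}$. With $w=(\chi v,\ \chi g+\varphi\nabla^\perp\chi)$, we therefore have on $\Sigma_1$
\[ (m^+,h^+)=(\tilde m,\tilde h)+w+q^+,\qquad(m^-,h^-)=(m,h)-w+q^-, \]
where $|q^\pm|+|\nabla q^\pm|\lesssim|v|^2+|\nabla v|^2$.

The energy density is a quadratic form in $(m,\nabla m,h)$, and these quantities are bounded on $\Sigma_1$. In the sum of the two energies, the terms linear in $w$ combine to a product of $w$ with $(v,g)$. Hence
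\[ E(u^+)+E(u^-)-2\Emin\lesssim\|v\|_{H^1(\Sigma_1)}^2+\|g\|_1^2+\|\varphi\|_1^2\lesssim M(2). \]
In the last step we used \eqref{eq:vg}, and that $\varphi$ is odd with $\varphi_z=-g_1-b$. Since $E(u^-)\ge\Emin$, we get $E(u^+)\le\Emin+CM(2)$. This is the first claim.

Adding $t\eta$ to $\psi^+$ cannot lower the energy below $\Emin$. Optimizing in $t\in\R$ gives
\[ \Bigl|\int h^+\cdot\nabla^\perp\eta\Bigr|\lesssim M(2)^{1/2}\|\nabla\eta\|_{L^2}. \]
Now $h^+-\tilde h-\chi g$ is $O(M(2)^{1/2})$ in $L^2(\R^2)$. As $\tilde h$ and $g$ are curl free, $\int(\tilde h+\chi g)\cdot\nabla^\perp\eta=\int\chi'g_1\eta$. This proves \eqref{eq:kink}.
\end{proof}

\subsection{The doubling inequality}

\begin{lem}\label{lem:double}
For every $K\ge1$ there is $C_K$ such that for $2\le R\le\eps^{-1/3}$,
\[ M(R)\le\Bigl(\frac{C}{K^2}+\frac{C_K}{R}\Bigr)M(4R). \]
The constant $C$ does not depend on $K$.
\end{lem}

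\begin{proof}
Let $\cN=M(4R)^{1/2}$. We may assume that $R/K$ is large, since otherwise the claim holds by the choice of $C_K$.

Subtract the equations \eqref{eq:EL} for $u$ and $\tilde u$, and take the components along $n$ and $\e_1$. Using $\lambda=2S^2+O(\eps)$ and $\partial_xn=-S\mu$, we obtain
\begin{align}
D^*Da-a_{zz}+\kappa Tg_3&=\err,\label{eq:a}\\
D^*Db-b_{zz}-\kappa g_1&=\err.\label{eq:b}
\end{align}
The definition of $g$ and the fact that it is curl free give
\begin{equation}\label{eq:phi}
\varphi_z=-g_1-b,\qquad\varphi_x=g_3-Ta+\err,\qquad\partial_xg_3=\partial_zg_1 .
\end{equation}
Here $\err$ stands for linear expressions in $(v,g)$ and their derivatives up to order two, with coefficients that are $O(\eps)$ in $C^1$. By \eqref{eq:vg} and $\eps\le R^{-3}$,
\begin{equation}\label{eq:err}
\|\err\|_{H^1(\Sigma_{3R})}\lesssim\eps R\,\cN\le\cN/R^2 .
\end{equation}

\textbf{Step 1:} \textit{We have $\|Da_z\|_{2R}+\|a_{zz}\|_{2R}+\|b_{zz}\|_{2R}+\|g_z\|_{2R}\lesssim\cN/R$.}

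Indeed, let $\vartheta(z)$ be a cutoff for $(-2R,2R)$ in $(-3R,3R)$. Differentiate \eqref{eq:a} and \eqref{eq:b} in $z$, and test with $\vartheta^2a_z$ and $\vartheta^2b_z$. Then add the identity $\kappa\int g_z\cdot\nabla^\perp(\vartheta^2\varphi_z)=0$. By \eqref{eq:phi}, the terms that couple $g_z$ to $(a_z,b_z)$ cancel. Up to error terms, we are left with
\[ \int\vartheta^2\bigl(|Da_z|^2+|Db_z|^2+a_{zz}^2+b_{zz}^2+\kappa|g_z|^2\bigr)=-2\int\vartheta\vartheta'\bigl(a_za_{zz}+b_zb_{zz}-\kappa\varphi_z\,\partial_zg_1\bigr). \]
By \eqref{eq:err}, the errors are at most $CR^{-2}\cN(\cN+\|\vartheta g_z\|_{L^2})$. Since $\|(a_z,b_z,\varphi_z)\|_{4R}\lesssim\cN$, Young's inequality gives the claim.

\textbf{Step 2:} \textit{We have $\|a_z\|_{2R}+\|\partial_xg_3\|_{2R}+\|\partial_x\varphi_z\|_{2R}\lesssim\cN/R$.}

Indeed, write $a=Z(z)S+a^\perp$, where $Z=\frac12\int aS\,dx$. Step~1 and \eqref{eq:gap} bound $a_z^\perp$. To bound $Z'$, subtract the identities \eqref{eq:force} for $u$ and $\tilde u$:
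\[ \int_\R v_x\cdot m_z+\tilde m_x\cdot v_z-\kappa g_1\psi_x-\kappa\tilde h_1\varphi_x\,dx=0 . \]
By Lemma~\ref{lem:center}, the functions $m_z$, $\tilde m_x-Sn$, $\psi_x-S$ and $\tilde h_1$ are $O(\eps)$ in $L^2$ on every line. Thus
\[ \Bigl|2Z'-\kappa\int_\R Sg_1\,dx\Bigr|\lesssim\eps\,\|(v,\nabla v,g)(\cdot,z)\|_{L^2(\R)} . \]
Testing \eqref{eq:b} with $S$ gives $\kappa\int Sg_1\,dx=-\int S(b_{zz}+\err)\,dx$. By Step~1, $\|Z'\|_{L^2(-2R,2R)}\lesssim\cN/R$. This proves the bound on $a_z$. The other two bounds follow from \eqref{eq:phi} and Step~1.

\textbf{Step 3:} \textit{Write $F\approx\tilde F$ if $\|F-\tilde F\|_R\lesssim\cN/\sqrt R$. Then $\Psi=\varphi-ZS$ satisfies}
\begin{equation}\label{eq:slaved}
b_z\approx0,\qquad b\approx\kappa g_1,\qquad\Psi_z\approx-(1+\kappa)g_1,\qquad\Psi_x\approx(1+\kappa)g_3 .
\end{equation}

Indeed, the first relation follows from Step~1 and the interpolation inequality $\|b_z\|_R^2\lesssim\|b\|_R\|b_{zz}\|_R+R^{-2}\|b\|_R^2$. Next, neither $\varphi_z$ nor $g_3$ concentrates near the wall. More precisely, Step~2 implies
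\begin{equation}\label{eq:noconc}
\int_{-R}^R\sup_x|q|^2\,dz\lesssim\|q\|_R\,\|q_x\|_R\lesssim\cN^2/R\qquad\text{for }q\in\{\varphi_z,g_3\}.
\end{equation}
Using $D^*D-1=-\partial_x^2-2S^2$, we rewrite \eqref{eq:b} and \eqref{eq:a} as
\begin{align*}
(D^*D+\kappa)\Bigl(b+\frac{\kappa}{1+\kappa}\varphi_z\Bigr)&=b_{zz}+\err-\frac{\kappa}{1+\kappa}(\partial_x^2+2S^2)\varphi_z,\\
D^*D(a+\kappa Tg_3)&=a_{zz}+\err-\kappa(\partial_x^2+2S^2)(Tg_3).
\end{align*}
By Steps~1 and~2 and \eqref{eq:noconc}, both right hand sides are $O(\cN/\sqrt R)$ in $L^2((-R,R);H^{-1}(\R))$.

The first equation gives $(1+\kappa)b\approx-\kappa\varphi_z$. By \eqref{eq:phi}, this means $b\approx\kappa g_1$ and $\varphi_z\approx-(1+\kappa)g_1$. Moreover, $\Psi_z\approx\varphi_z$ by Step~2.

The second equation and \eqref{eq:gap} give $a^\perp\approx-\kappa(Tg_3)^\perp$. By \eqref{eq:noconc}, $(Tg_3)^\perp\approx Tg_3$ and $T^2g_3\approx g_3$. Therefore $\Psi_x=g_3-Ta^\perp+\err\approx(1+\kappa)g_3$.

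\textbf{Step 4:} \textit{We have $M(R)\lesssim\|g\|_R^2+\cN^2/R$ and $M(2)\lesssim\cN^2/R$.}

Indeed, Steps~2 and~3 give $M(R')\lesssim\|g\|_{R'}^2+\cN^2/R$ for every $R'\le R$. By Step~1,
\[ \|g\|_2^2\lesssim R^{-1}\|g\|_R^2+\|g\|_R\|g_z\|_R\lesssim\cN^2/R . \]

\textbf{Step 5:} \textit{High frequencies.}

Let a hat denote the Fourier transform in $x$, with variable $k$. Step~2 and $(1+\kappa)g_1\approx-\varphi_z$ yield
\[ \int_{-R}^R\int_{|k|\ge K/R}|\hat g|^2\,dk\,dz\lesssim\Bigl(\frac1{K^2}+\frac1R\Bigr)\cN^2 . \]

\textbf{Step 6:} \textit{Low frequencies.}

Let $\Gamma(k)=\int\chi'(z)\hat g_1(k,z)\,dz$. We use \eqref{eq:kink} with $\eta=\eta_1(x)\eta_2(z/R)$. Here $\hat\eta_1$ is supported in $\{|k|\le K/R\}$, and $\eta_2$ is a fixed cutoff that equals one on $[-1,1]$. Then $\|\nabla\eta\|_{L^2}^2\lesssim K^2R^{-1}\|\eta_1\|_{L^2}^2$. By duality and Step~4,
\begin{equation}\label{eq:Gamma}
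R\int_{|k|\le K/R}|\Gamma|^2\,dk\lesssim K^2M(2)\lesssim K^2\cN^2/R .
\end{equation}
By \eqref{eq:slaved} and $\partial_zg_1=\partial_xg_3$, the vector $P=(ik\hat\Psi,(1+\kappa)\hat g_1)$ solves
\[ \partial_zP_1=ik(-P_2+\hat\rho_1),\qquad\partial_zP_2=ik(P_1+\hat\rho_2) \]
for some $\rho=(\rho_1,\rho_2)\approx0$. In particular, $|\partial_zP|\le|k|(|P|+|\hat\rho|)$.

Let $|k|\le K/R$. Since $\Psi$ is odd, $P_1(k,0)=0$. The average of $P_2$ against $\chi'$ equals $(1+\kappa)\Gamma$. On $[-1,1]$, $P$ differs from $P(k,0)$ by at most $C|k|\bigl(|P(k,0)|+\int_{-1}^1|\hat\rho|\,dz\bigr)$. As $|k|$ is small, we obtain
\[ |P(k,0)|\lesssim|\Gamma(k)|+|k|\int_{-1}^1|\hat\rho|\,dz . \]
Gronwall's inequality now gives
\[ \sup_{|z|<R}|P(k,z)|\lesssim e^K\Bigl(|\Gamma(k)|+\frac KR\int_{-R}^R|\hat\rho|\,dz\Bigr). \]
Finally, $|\hat g|\lesssim|P|+|\hat\rho|$. Together with \eqref{eq:Gamma}, this yields
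\[ \int_{-R}^R\int_{|k|\le K/R}|\hat g|^2\,dk\,dz\le C_K\,\cN^2/R . \]
Steps 4, 5 and 6 prove the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $\ell\ge1$. Choose first $K$ and then $R_0\ge2$ so large that the factor in Lemma~\ref{lem:double} is at most $4^{-\ell}$ for all $R\ge R_0$. These choices depend only on $\kappa$ and $\ell$. For large $H$ we have $R_0\le\eps^{-1/3}$, and we apply the lemma to all radii $4^jR_0\le\eps^{-1/3}$. By Lemma~\ref{lem:center}, $M(4\eps^{-1/3})\lesssim1$. Hence
\[ M(2)\le M(R_0)\le C(\kappa,\ell)\,\eps^{\ell/3}=C(\kappa,\ell)\,H^{-\nu\ell/3}. \]
We take $\ell\ge6N/\nu$. The energy estimate then follows from Lemma~\ref{lem:glue}, and the estimate for $m-\cR m=v$ from \eqref{eq:vg} with $R=2$.\qed

\appendix
\section*{Appendix}

\section{Compactness and interior regularity}\label{app:A}

\begin{lem}\label{lem:comp}
Let $I$ be a bounded interval. Let $m_n\colon\R\times I\to\Sp^2$ connect $-\e_2$ to $\e_2$ as in the definition of $X$, with $\int|\nabla m_n|^2+|m_n'|^2$ bounded. Up to translations in $x$ and a subsequence, $m_n$ converges weakly in $\dot H^1$ and in $L^2_{\mathrm{loc}}$ to a map that also connects $-\e_2$ to $\e_2$.
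\end{lem}

\begin{proof}
The vertical averages of $m_{2,n}$ are bounded in $\dot H^1(\R)$ and tend to $\pm1$ at $\pm\infty$. By \cite[Lemma~1]{DIO}, suitable translates converge locally uniformly, along a subsequence, to a function $\bar m_2$ with
\[ \limsup_{x\to-\infty}\bar m_2\le0\le\liminf_{x\to\infty}\bar m_2 . \]
Let $m$ be a weak limit of the corresponding translates of $m_n$. Since $1-|m_2|\le|m'|\in L^2$, Poincar\'e's inequality in $z$ gives $1-|\bar m_2|\in H^1(\R)$. Thus $\bar m_2\mp1\in L^2(\R_\pm)$. Poincar\'e's inequality then gives $m\mp\e_2\in L^2(\R_\pm\times I)$.
\end{proof}

Equation \eqref{eq:maxwell} and mirror symmetry pass to weak limits, and $E$ is weakly lower semicontinuous. So the minima $\Emin$ and $\EB$ are attained.

\begin{lem}\label{lem:reg}
Let $(m,h)$ and $(\tilde m,\tilde h)$ solve \eqref{eq:maxwell} and \eqref{eq:EL} in $\Sigma_{R+2}\subset\Omega$, with curl-free fields. If both are sufficiently close to $(\mu,0)$ in $H^1(\Sigma_{R+2})\times L^2(\Sigma_{R+2})$, then
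\[ \|(m-\tilde m,h-\tilde h)\|_{H^k(\Sigma_R)}\le C(k,\kappa)\,\|(m-\tilde m,h-\tilde h)\|_{L^2(\Sigma_{R+1})} . \]
The required closeness does not depend on $R$.
\end{lem}

\begin{proof}
Equation \eqref{eq:EL} has the form $-\Delta m=W\cdot\nabla m+F$. Here $W_{ij}=m_i\nabla m_j-m_j\nabla m_i$ is antisymmetric and $|F|\lesssim1+\kappa|h|$. By \cite[Theorem~1.1]{ST}, a solution of such a system on the unit disk satisfies
\[ \|m\|_{W^{2,p}(B_{1/2})}\le C_p\bigl(\|F\|_{L^p(B_1)}+\|m\|_{L^1(B_1)}\bigr),\qquad1<p<2, \]
provided $\|W\|_{L^2(B_1)}$ is small. By assumption, this smallness holds on all disks of a fixed small radius. We take $p=\frac32$, so that $\nabla m$ is locally bounded in $L^6$. Bootstrapping in \eqref{eq:EL} and in the system $\nabla\cdot h=-\nabla\cdot m'$, $\nabla\times h=0$ bounds all derivatives of $(m,h)$ on $\Sigma_{R+1}$. The same holds for $(\tilde m,\tilde h)$.

The difference of the two solutions then solves a linear elliptic system whose coefficients have bounded derivatives of all orders. Summing its interior estimates over unit disks gives the claim.
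\end{proof}

\section{A stray-field free Bloch wall}\label{app:B}

\begin{lem}\label{lem:model}
There is a function $\Phi\in C^{1,1}(\R\times[-1,1])$ with the following properties.
\begin{enumerate}
\item $\Phi$ is even in $z$ and vanishes for $z=\pm1$. Together with its first two derivatives, it is $O(x^{-2})$ as $|x|\to\infty$.
\item There is a Lipschitz map $m\colon\R\times[-1,1]\to\Sp^2$ with $m'=\nabla^\perp\Phi$ that is mirror symmetric and connects $-\e_2$ to $\e_2$. On $\{z=0\}$, $m_2$ has the sign of $x+\frac12$.
\item The profile $A(x)=\Phi(x-\frac12,0)$ satisfies $A(0)=\frac12$ and $|A'(x)|<1$ for $x\ne0$. Near the origin $1-A'(x)=x^2k(x)$, where $k$ is smooth and positive up to $x=0$ on either side.
\end{enumerate}
\end{lem}

\begin{proof}
The level lines of $\Phi$ will consist of two half-ellipses. For $0<t<1$, put
\[ \delta_+=\frac{t^2(1+t^2)}{1-t^2},\qquad\delta_-=\frac{t\,(t-\frac12)_+^3}{1-t},\qquad\alpha_\pm=\frac1{t^2+\delta_\pm}. \]
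Each $\alpha_\pm$ decreases from $\infty$ to a simple zero at $t=1$. Hence the equation
\[ \alpha_\pm(t)\,x^2+z^2/t^2=1\qquad\text{for }\pm x\ge0 \]
defines a function $t(x,z)\in(0,1]$ away from the origin. It is piecewise smooth and locally $C^{1,1}$, because $t=|z|$ and $\partial_xt=0$ on $\{x=0\}$. We have $t=1$ for $z=\pm1$. For large $|x|$, $t$ is a smooth function of $(x^{-2},z)$ that equals one at $x^{-2}=0$. Near the origin, $t^2=x^2+z^2$ for $x\le0$ and $t^2=(x^2+2z^2)/(2+x^2)$ for $x\ge0$.

Let $\gamma(t)=\sin(\pi t)$ for $t\le\frac12$ and $\gamma(t)=1$ for $t\ge\frac12$, and define
\[ \Phi=\int_{t(x,z)}^1\gamma(t')\,dt' . \]
This function is $C^{1,1}$ and has the first property.

Dropping the index $\pm$, implicit differentiation gives
\[ 1-|\nabla t|^2=\frac{x^2\bigl(\alpha^2t^2(\delta/t)'+\beta^2x^2\bigr)}{(1+\beta x^2)^2},\qquad\beta=\alpha^2\bigl(\tfrac12t\delta'-\delta\bigr), \]
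where $1+\beta x^2=z^2/t^2-\frac12t\alpha'x^2>0$. For $x\ge0$, the coefficient $\alpha^2t^2(\delta/t)'$ is smooth and positive on $(0,1]$. For $x\le0$, it is $(t-\frac12)_+^2$ times a function that is smooth and positive on $[\frac12,1]$, and $\beta$ contains the same factor. Therefore $\sqrt{1-|\nabla t|^2}$ equals $x\,k_+$ for $x\ge0$ and $|x|(t-\frac12)_+k_-$ for $x\le0$, with smooth positive functions $k_\pm$ of $(x,t)$.

Now $1-|\nabla\Phi|^2=(1-\gamma^2)+\gamma^2(1-|\nabla t|^2)$. Away from the origin, this is a sum of squares of two locally Lipschitz functions. Near the origin and near infinity it is close to one. So its square root is Lipschitz. It vanishes precisely on the curve formed by the half-circle $\{x\le0,\ t=\frac12\}$ and the two segments $\{x=0,\ |z|\ge\frac12\}$. Taking the negative root to the left of this curve and the positive root to its right defines $m_2$ and gives the second property.

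For the third property, note that this curve meets $\{z=0\}$ only at $x=-\frac12$, where $\Phi=\frac12$. For small $x>0$ we have $A'(x)=\cos(\pi x)$. For $x<0$ we have $A'(x)=1/d'(t)$, where $\frac12-x=d(t):=\sqrt{t^2+\delta_-(t)}$. Since $d(t)-t$ is $(t-\frac12)^3$ times a smooth positive function, the claim follows.
\end{proof}

\end{document}
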